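# Unimodality of exponential functionals of Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the exponential functional of a possibly killed Lévy process is unimodal whenever the negative jumps have a non-increasing density, with no assumption on the positive jumps. This answers a question of Pardo, Patie and Savov. We also prove unimodality for every spectrally one-sided process, in particular for every subordinator. For general Lévy processes unimodality fails: the density can have arbitrarily many modes. As applications, the first passage times and the meanders of all strictly stable processes have unimodal laws.

## 1. Introduction

Let $\xi$ be a Lévy process started at $0$ and killed (sent to $+\infty$) at rate $q\ge0$. Assume that $q>0$ or that $\xi$ drifts to $+\infty$, so that
$$I_\xi=\int_0^\infty e^{-\xi_s}\,ds<\infty\quad\text{a.s.}$$
Unless $\xi$ is an unkilled pure drift, $I_\xi$ has a density $p$ [1, 15]. Its Mellin transform, smoothness and asymptotics are known in great generality [11, 16]. Much less is known about its shape.

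### Previous results

* If $\xi$ is unkilled and has no positive jumps, then $I_\xi$ is self-decomposable, hence unimodal by the theorems of Wolfe and Yamazato [19, 20]. Patie [14] applied this to the Bertoin–Yor factorization $\mathbf e\overset d=I_\phi R_\phi$ of the exponential law. He showed that $1/R_\phi$ is self-decomposable when the Bernstein function $\phi$ has a non-increasing Lévy density.
* Pardo, Patie and Savov [12] assumed that the negative jumps of $\xi$, or the jumps of its descending ladder height process, have a non-increasing density. (Their sign convention is opposite to ours.) Under some further conditions they wrote $I_\xi$ as a self-decomposable variable times the exponential functional of a subordinator. They asked whether $I_\xi$ is then unimodal [12, Section 2], and treated examples in which one factor is multiplicatively strongly unimodal.
* Patie and Savov [15] obtained non-increasing densities when the killing is strong enough. They deduced that the first passage time of an $\alpha$-stable process with positivity parameter $\rho\le1/\alpha-1$ has a non-increasing density.
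* Da Costa, Grinfeld and McLeod [7] proved unimodality when $\xi$ is a multiple of a Poisson process, in the language of cell growth. Letemplier and Simon [10] proved it for hitting times of points by stable processes. They noted that first passage times appear to lack the identities in law on which their proof rests.

To my knowledge, the question was open even for subordinators, and no non-unimodal exponential functional was known.

### New results

Call a Radon measure on $(0,\infty)$ *unimodal* if, for some $x_0\in[0,\infty]$, it has a non-decreasing density on $(0,x_0)$ and a non-increasing density on $(x_0,\infty)$. For probability measures this is the usual notion.

For $\beta\ge0$, let $\mathcal M_\beta$ be the set of measures on $(0,\infty)$ with a density $m$ such that $e^{\beta y}m(y)$ is non-increasing. It contains the zero measure. Let $\Pi_-$ be the Lévy measure of the sizes of the negative jumps of $\xi$. Let $\mu_-$ be the Lévy measure of its descending ladder height process.

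**Theorem 1.**

(a) *If $\Pi_-\in\mathcal M_0$ or $\mu_-\in\mathcal M_0$, then $I_\xi$ is unimodal. More generally, if one of these measures is in $\mathcal M_\beta$, then $x^\beta P(I_\xi\in dx)$ is unimodal.*

(b) *If $\xi$ has no negative jumps, or no positive jumps, then $I_\xi$ is unimodal.*

Part (a) answers the question of [12]. Its hypothesis can neither be dropped nor be moved to the positive jumps.

**Theorem 2.**

(a) *Let $N,N'$ be independent Poisson processes with rates $1+9\varepsilon/10$ and $\varepsilon$, and let $\xi_t=t+(N'_t-N_t)\log2$. For all small $\varepsilon>0$, $I_\xi$ is not unimodal.*

(b) *There is a non-unimodal $I_\xi$ for which the positive jumps of $\xi$ have a non-increasing density.*

(c) *For every $n$, there is a compound Poisson process with drift, with finitely many jump sizes, such that $p$ is $C^1$ on $(1,2)$ and $p'$ changes sign at least $n$ times there.*

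Theorem 1 has the following consequences.

**Corollary 3.** *Let $\xi$ be a possibly killed subordinator, other than an unkilled pure drift. Then $\log I_\xi$ and $I_\xi^\gamma$, for all $\gamma\le1$ with $\gamma\ne0$, are unimodal. Moreover, $I_\xi$ has a non-decreasing hazard rate.*

**Corollary 4.** *Let $Y$ be strictly $\alpha$-stable, $0<\alpha<2$, with $-Y$ not a subordinator, and let $T=\inf\{t:Y_t\ge1\}$. Then $T$, its powers $T^\gamma$ for $0<\gamma<1$, and $\log\sup_{t\le1}Y_t$ are unimodal.*

**Corollary 5.** *Let $X$ be a positive self-similar Markov process started at $0$. Suppose that its Lamperti process is unkilled, non-lattice, and has a finite positive mean. If the downward jumps of $X$ have an intensity that is non-increasing in the jump size (equivalently, $\Pi_-\in\mathcal M_1$), then $X_t$ is unimodal for every $t>0$.*

*This applies to every strictly stable process $Y$ conditioned to stay positive, where $|Y|$ is not a subordinator. The endpoint of the meander of $Y$ is also unimodal.*

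To prove Theorem 1, we approximate both Wiener–Hopf factors of $I_\xi$ by laws on a geometric lattice. The weights of the two approximations satisfy the same recursion, with reciprocal values of a parameter $r$. At $r=1$ this is the recursion of the discrete self-decomposable laws of Steutel and van Harn [17]. We show that the arguments of Wolfe and Yamazato can be carried out for every $r>0$.

## 2. Preliminaries

A Radon measure $\sigma$ is unimodal with mode $x_0$ if and only if, for non-negative $f\in C_c^\infty(0,\infty)$,
$$\int f'\,d\sigma\le0\ \text{ if }\operatorname{supp}f\subset(0,x_0),\qquad \int f'\,d\sigma\ge0\ \text{ if }\operatorname{supp}f\subset(x_0,\infty).\tag{1}$$
Hence unimodality is preserved by vague limits on $(0,\infty)$: pass to a subsequence along which the modes converge in $[0,\infty]$.

Let
$$\phi(u)=\phi(0)+du+\int_0^\infty(1-e^{-uy})\,\mu(dy)$$
be a non-zero Bernstein function, and let $I_\phi$ be the exponential functional of the corresponding subordinator. By [2, 4], there is an independent variable $R_\phi>0$ such that $I_\phi R_\phi$ is standard exponential, and
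$$E I_\phi^n=\frac{n!}{\phi(1)\cdots\phi(n)},\qquad ER_\phi^n=\phi(1)\cdots\phi(n).\tag{2}$$
The function $W_\phi(z)=ER_\phi^{z-1}$ satisfies $W_\phi(z+1)=\phi(z)W_\phi(z)$ for $z>0$. If $\phi(0)>0$, letting $z\downarrow0$ gives $ER_\phi^{-1}=1/\phi(0)$. We then define $X_\phi>0$ by
$$Ef(X_\phi)=\phi(0)\,E\big[R_\phi^{-1}f(1/R_\phi)\big],\qquad\text{so that}\qquad EX_\phi^{-n}=\phi(0)\cdots\phi(n-1).\tag{3}$$
The three moment sequences are $O(C^nn!)$, so they determine their laws.

Let $\Psi(z)=\log E[e^{z\xi_1};\,\xi_1<\infty]$ for $z\in i\mathbb R$. The Wiener–Hopf factorization reads
$$\Psi(z)=-\phi_+(-z)\phi_-(z),$$
where $\phi_\pm$ are the Bernstein functions of the ascending and descending ladder height processes, and $\phi_-(0)>0$. Patie and Savov [16] (see also [11, Section 3.1]) proved, for every $\xi$ as above, that
$$EI_\xi^{z-1}=\phi_-(0)\frac{\Gamma(z)}{W_{\phi_+}(z)}W_{\phi_-}(1-z),\qquad0<\operatorname{Re}z<1.$$
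Equivalently, with independent factors,
$$I_\xi\overset d=I_{\phi_+}X_{\phi_-}.\tag{4}$$

## 3. Two lemmas on sequences

Say that a strictly positive sequence $(a_n)_{n\ge0}$ has *property (Y)* if
$$n\mapsto\max(1,a_{n+1}/a_n)\quad\text{is non-increasing.}$$
Such a sequence increases log-concavely up to its mode, which may be infinite, and is non-increasing afterwards. We always put $a_n=0$ for $n<0$.

**Lemma 6.** *Let $r>0$ and $[n]=1+r+\dots+r^{n-1}$. Let $k_1\ge k_2\ge\dots\ge0$ with $k_1>0$. If $a_0>0$ and*
$$[n]\,a_n=\sum_{j=1}^nk_jr^{j-1}a_{n-j},\qquad n\ge1,\tag{5}$$
*then $(a_n)$ has property (Y).*

*Proof.* All $a_n$ are positive. Subtract $r$ times (5) at $n$ from (5) at $n+1$, and use $[n+1]=1+r[n]$. With $\rho_n=a_{n+1}/a_n$, this gives, for $n\ge0$,
$$[n+1]\,(\rho_n-1)=k_1-1-S_n,\qquad S_n=\sum_{j\ge1}(k_j-k_{j+1})\,r^j\,\frac{a_{n-j}}{a_n}.\tag{6}$$
The coefficients in $S_n$ are non-negative. We prove $\rho_n\le\max(1,\rho_{n-1})$ by induction on $n\ge1$.

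Suppose first that $\rho_{n-1}>1$. By induction, $\rho_0\ge\dots\ge\rho_{n-1}$. Therefore $a_{n-j}/a_n\ge a_{n-1-j}/a_{n-1}$ for all $j\ge1$, and $S_n\ge S_{n-1}$. By (6),
$$[n+1]\,(\rho_n-1)\le[n]\,(\rho_{n-1}-1),$$
so $\rho_n\le\rho_{n-1}$.

Suppose now that $\rho_{n-1}\le1$, and let $m\le n-1$ be the first index with $\rho_m\le1$. By induction,
$$a_0<\dots<a_m\ge\dots\ge a_n.$$
We claim that $a_{n-j}/a_n\ge a_{m-j}/a_m$ for all $j\ge1$. If $n-j\ge m$, the left side is at least $1$ and the right side is at most $1$. If $n-j<m$, then $a_{n-j}\ge a_{m-j}$ and $a_n\le a_m$. This proves the claim. Hence $S_n\ge S_m\ge k_1-1$, and (6) gives $\rho_n\le1$. ∎

The next lemma is a lattice form of Yamazato's convolution lemma [20]. We include a proof because our sequences need not be summable.

**Lemma 7.** *Let $a$ and $b$ have property (Y), and suppose that $c_n=\sum_ia_ib_{n+i}$ is finite for all $n\in\mathbb Z$. Then $(c_n)$ is unimodal, possibly monotone.*

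*Proof.* Put $\Delta_n=c_{n+1}-c_n$. Let $M_a=\sup\{i\ge0:a_i>a_{i-1}\}\le\infty$, and define $M_b$ likewise. Fix $n$. For $i\ge\max(0,-n)$, put
$$w_i=a_ib_{n+i},\qquad u_i=1-\frac{a_{i-1}}{a_i},\qquad v_i=1-\frac{b_{n+i-1}}{b_{n+i}}.$$
The sums of $w$, $w(1-u)$, $w(1-v)$ and $w(1-u)(1-v)$ are $c_n$, $c_{n+1}$, $c_{n-1}$ and $c_n$ respectively. Hence, with absolute convergence,
$$\sum wu=-\Delta_n,\qquad\sum wv=\Delta_{n-1},\qquad\sum wuv=\Delta_{n-1}-\Delta_n.\tag{7}$$
By (Y), the positive parts $u_i^+$ and $v_i^+$ are non-increasing in $i$. Moreover, $u_i>0$ exactly when $i\le M_a$, and $v_i>0$ exactly when $n+i\le M_b$.

*Case 1: $n+M_a\le M_b$.* Here $u_i>0$ implies $v_i>0$. Let $\lambda=\inf\{v_i:u_i>0\}\in[0,1]$, with $\lambda=1$ if the set is empty. Then $v_i\ge\lambda$ when $u_i>0$, and $v_i\le\lambda$ when $u_i\le0$. So $\sum wu(v-\lambda)\ge0$, which by (7) reads $\Delta_{n-1}\ge(1-\lambda)\Delta_n$. Thus $\Delta_{n-1}<0$ implies $\Delta_n<0$.

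*Case 2: $n+M_a>M_b$.* Here $v_i>0$ implies $u_i>0$. Exchanging the roles of $u$ and $v$ gives $\Delta_n\le(1-\lambda)\Delta_{n-1}$ for some $\lambda\in[0,1]$. Thus $\Delta_{n-1}\le0$ implies $\Delta_n\le0$.

Every $n$ in Case 1 precedes every $n$ in Case 2. Therefore $\Delta_k<0$ implies $\Delta_n\le0$ for all $n\ge k$. ∎

## 4. The product theorem

**Proposition 8.** *Let $\beta\ge0$. Let $\phi$ be any non-zero Bernstein function. Let $\psi$ be a Bernstein function with $\psi(0)>0$ and Lévy measure in $\mathcal M_\beta$. If $I_\phi$ and $X_\psi$ are independent, then $x^\beta P(I_\phi X_\psi\in dx)$ is unimodal.*

*Proof.* Let $h>0$.

**Step 1: approximation of $I_\phi$.** Let $d$ and $\mu$ be the drift and Lévy measure of $\phi$, and put $\bar\mu(y)=\phi(0)+\mu(y,\infty)$. Then
$$\phi(u)/u=d+\int_0^\infty e^{-uy}\bar\mu(y)\,dy.$$
Set
$$d_h=d+h,\qquad \ell_j=h\bar\mu(jh)+h\mathbf 1_{\{j=1\}},\qquad C(z)=1+d_h^{-1}\sum_{j\ge1}\ell_jz^j.$$
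The sequence $(\ell_j)$ is non-increasing, and $\ell_1>0$. Since $e^{-uy}\bar\mu(y)$ is non-increasing and integrable, its Riemann sums converge. So $d_hC(e^{-uh})\to\phi(u)/u$ as $h\downarrow0$, for each $u>0$.

The product
$$A(z)=\prod_{i\ge1}C(e^{-ih}z)=\sum_{n\ge0}A_nz^n$$
converges for $|z|<e^h$ and has positive coefficients. It satisfies $A(e^hz)=C(z)A(z)$ for $|z|<1$, that is,
$$(e^{hn}-1)A_n=d_h^{-1}\sum_{j=1}^n\ell_jA_{n-j}.\tag{8}$$
Let $P(N=n)=A_n/A(1)$ and $I_h=d_h^{-1}e^{-hN}$. For $n\ge1$,
$$\frac{EI_h^{n-1}}{EI_h^n}=d_h\frac{A(e^{-(n-1)h})}{A(e^{-nh})}=d_hC(e^{-nh})\longrightarrow\frac{\phi(n)}n.$$
By (2) and the method of moments, $I_h\to I_\phi$ in law.

**Step 2: approximation of $X_\psi$.** Let $d'$ and $m$ be the drift and Lévy density of $\psi$. Set
$$m_j=\int_{jh}^{(j+1)h}m(y)\,dy+\frac{d'+h}{h}\mathbf 1_{\{j=1\}},\qquad\Lambda=\psi(0)+\sum_{j\ge1}m_j,\qquad D(z)=1-\Lambda^{-1}\sum_{j\ge1}m_jz^j.$$
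Then $m_1>0$. Since $m(y+h)\le e^{-\beta h}m(y)$, the sequence $(e^{\beta hj}m_j)$ is non-increasing. By dominated convergence, for $u\ge0$,
$$\Lambda D(e^{-uh})=\psi(0)+\sum_{j\ge1}m_j(1-e^{-uhj})\longrightarrow\psi(u).$$

On $[0,1]$ we have $D(z)\ge\psi(0)/\Lambda>0$ and $0\le1-D(z)\le z$. So the product
$$B(z)=\prod_{i\ge0}D(e^{-ih}z)^{-1}=\sum_{n\ge0}B_nz^n$$
converges there, and it has positive coefficients. It satisfies $B(e^{-h}z)=D(z)B(z)$, that is,
$$(1-e^{-hn})B_n=\Lambda^{-1}\sum_{j=1}^nm_jB_{n-j}.\tag{9}$$
Let $N'$ be independent of $N$ with $P(N'=n)=B_n/B(1)$, and put $X_h=\Lambda^{-1}e^{hN'}$. For $n\ge0$,
$$\frac{EX_h^{-(n+1)}}{EX_h^{-n}}=\Lambda D(e^{-nh})\longrightarrow\psi(n).$$
By (3), $1/X_h\to1/X_\psi$ in law. Hence $X_h\to X_\psi$ in law.

**Step 3: unimodality.** Put
$$a_n=e^{(1-\beta)hn}A_n,\qquad b_n=e^{(\beta-1)hn}B_n.$$
By (8), $a$ satisfies (5) with $r=e^h$ and $k_j$ a positive constant times $e^{-\beta hj}\ell_j$. By (9), $b$ satisfies (5) with $r=e^{-h}$ and $k_j$ a positive constant times $e^{\beta hj}m_j$. Both therefore have property (Y). Furthermore,
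$$c_n:=\sum_ia_ib_{n+i}=A(1)B(1)\,e^{(\beta-1)hn}\,P(N'-N=n)<\infty.$$
By Lemma 7, $(c_n)$ is unimodal.

Let $V_h$ be independent of $(N,N')$, with density proportional to $v^{-\beta}$ on $[1,e^h)$. Put $K=(d_h\Lambda)^{-1}$ and
$$Z_h=I_hX_hV_h=Ke^{h(N'-N)}V_h.$$
On $[Ke^{hn},Ke^{h(n+1)})$, the density of $Z_h$ is $c_nx^{-\beta}$ times a constant independent of $n$. So $x^\beta P(Z_h\in dx)$ is unimodal. As $h\downarrow0$, we have $Z_h\to I_\phi X_\psi$ in law, and unimodality passes to the vague limit. ∎

## 5. Proof of Theorem 1

If $\mu_-\in\mathcal M_\beta$, the claim follows from (4) and Proposition 8.

In the remaining cases we may assume $q>0$. Indeed, killing does not change the Lévy measure of $\xi$, and $\int_0^{\mathbf e/q}e^{-\xi_s}ds\uparrow I_\xi$ as $q\downarrow0$, where $\mathbf e$ is an independent standard exponential variable.

When $q>0$ we have $\phi_+(0)>0$. The potential measure $U_+$, with Laplace transform $1/\phi_+$, is then finite, and
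$$-\phi_-(i\theta)=\Psi(i\theta)\int_{[0,\infty)}e^{i\theta x}\,U_+(dx).$$
Take $f\in C_c^\infty(-\infty,0)$, write $f(x)=\int e^{i\theta x}\hat f(\theta)\,d\theta$, and integrate this identity against $\hat f$. Since $f$ vanishes near $[0,\infty)$, only the jump terms remain. We obtain Vigon's identity [18]:
$$\int f(-y)\,\mu_-(dy)=\iint f(x-y)\,\Pi_-(dy)\,U_+(dx).\tag{10}$$

**(a)** Suppose that $\Pi_-\in\mathcal M_\beta$, with density $\pi$. By (10), $\mu_-$ has density $m(y)=\int\pi(y+x)\,U_+(dx)$. Each function $y\mapsto e^{\beta y}\pi(y+x)$ is non-increasing. Hence $\mu_-\in\mathcal M_\beta$, and (a) follows.

**(b)** The case of no negative jumps is contained in (a). Suppose that $\xi$ has no positive jumps. Then $\phi_+$ is affine.

If $\phi_+$ is constant, $I_{\phi_+}$ is exponential. Otherwise normalize so that $\phi_+(u)=u+\kappa$, with $\kappa>0$. Then $S:=I_{\phi_+}$ has density $\kappa(1-s)^{\kappa-1}$ on $(0,1)$. In the exponential case, and when $\kappa\ge1$, the density of $I_{\phi_+}$ is non-increasing on $(0,\infty)$. So is that of the scale mixture (4).

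It remains to treat $0<\kappa<1$. Here $U_+(dx)=e^{-\kappa x}dx$, so by (10) $\mu_-$ has density
$$m(y)=e^{\kappa y}\int_{(y,\infty)}e^{-\kappa z}\,\Pi_-(dz).$$
The Bernstein function $\psi=\phi_-(\cdot+1)$ has Lévy measure $e^{-y}m(y)\,dy\in\mathcal M_{1-\kappa}$. By (2) and (3), $X_\psi\overset d=1/R$, where $R=R_{\phi_-}$ is taken independent of $S$. Put $Z=S/R$. By Proposition 8, the measure
$$\sigma(dz)=z^{1-\kappa}P(Z\in dz)$$
is unimodal.

Integration by parts gives $E[(1-S)g'(S)]=\kappa Eg(S)$ for $g\in C^1[0,1]$ with $g(0)=0$. Apply this, conditionally on $R$, to $g(s)=f(s/R)$ with $f\in C_c^\infty(0,\infty)$. Together with (3) and (4), it yields
$$\frac{Ef'(I_\xi)}{\phi_-(0)}=E[R^{-1}f'(Z)]=E[Zf'(Z)+\kappa f(Z)]=\int\big(z^\kappa f(z)\big)'\,\sigma(dz).$$
The function $z^\kappa f(z)$ has the same sign and support as $f$. By (1), $I_\xi$ is unimodal, with the same mode as $\sigma$. ∎

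## 6. Proof of Theorem 2

We perturb a process for which $p$ is constant on an interval.

Fix a finite measure $w$ on $[1/2,1)$, of total mass $|w|$, and a real number $\eta$. Put
$$\delta=\int\theta^{-1}w(d\theta)-\eta,\qquad\lambda=1+\varepsilon\delta,\qquad b=\lambda-\varepsilon|w|.$$
Let $\xi^\varepsilon$ be the compound Poisson process with unit drift that has jumps $-\log2$ at rate $b$ and jumps $-\log\theta$ at rate $\varepsilon w(d\theta)$. Its total jump rate is $\lambda$. For small $\varepsilon\ge0$ it is well defined, and it has positive mean because $\log2<1$. Write $I_\varepsilon$ for its exponential functional and $p_\varepsilon$ for the density.

**Lemma 9.** *The density $p_\varepsilon$ is $C^1$ on $(1,2)$. There is a constant $c>0$ such that, for every $x\in(1,2)$,*
$$\lim_{\varepsilon\downarrow0}\frac{(x-1)p_\varepsilon'(x)}{\varepsilon}=c\,\big(G(x)-\eta\big),$$
*where*
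$$G(x)=\int g_\theta(x)\frac{w(d\theta)}{2\theta},\qquad g_\theta(x)=\mathbf 1_{\{x>2\theta\}}\log\frac{(x-\theta)(2-x)}{2\theta(1-\theta)}.$$

*Proof.* **The equation for the density.** Decomposing at the first jump gives
$$I_\varepsilon\overset d=1-V+VLI_\varepsilon,\tag{11}$$
with independent variables on the right. Here $V$ has density $\lambda v^{\lambda-1}$ on $(0,1)$, and
$$P(L=2)=b/\lambda,\qquad P(L\in d\theta)=\varepsilon w(d\theta)/\lambda\quad\text{on }[1/2,1).$$
Consequently,
$$p_\varepsilon(x)=\lambda|x-1|^{\lambda-1}\times\begin{cases}E\big[(LI_\varepsilon-1)^{-\lambda};\ LI_\varepsilon>x\big],&x>1,\\[2pt]E\big[(1-LI_\varepsilon)^{-\lambda};\ LI_\varepsilon<x\big],&x<1.\end{cases}\tag{12}$$
This version is continuous away from $1$ and is bounded by $\lambda/|x-1|$. The density of $LI_\varepsilon$ is therefore continuous on $(1,2)$. Differentiating (12) there shows that $p_\varepsilon$ is $C^1$, with
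$$(x-1)p_\varepsilon'(x)=\varepsilon\delta\,p_\varepsilon(x)-\frac b2\,p_\varepsilon(x/2)-\varepsilon\int p_\varepsilon(x/\theta)\frac{w(d\theta)}\theta.\tag{13}$$

**The limit to the right of $1$.** Summing over the intervals between jumps gives
$$I_\varepsilon=\sum_{k\ge1}(1-V_k)\prod_{j<k}V_jL_j,$$
with i.i.d. copies $(V_k,L_k)$ of $(V,L)$. As $\varepsilon\downarrow0$, the partial sums converge in law, and $E(VL)^{1/2}\to2\sqrt2/3<1$. So the tails of the series are uniformly small in probability, and $I_\varepsilon\to I_0$ in law. By (12), $p_\varepsilon(x)\to p_0(x)$ for all $x>1$.

For $\varepsilon=0$ we have $\lambda=1$, $L=2$ and $I_0>1$ a.s. By (12), $p_0$ equals the constant $c=E(2I_0-1)^{-1}>0$ on $(1,2]$. Using (12) once more,
$$p_0(x)=c-\int_1^{x/2}\frac{c\,dy}{2y-1}=c-\frac c2\log(x-1),\qquad2\le x\le4.\tag{14}$$

**The first-order term to the left of $1$.** The right side of (11) can be below $1/2$ only if $V>1/2$ and $LI_\varepsilon<1/2$. Hence
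$$P(I_\varepsilon<\tfrac12)\le(1-2^{-\lambda})\Big(P(I_\varepsilon<\tfrac12)+\frac{\varepsilon|w|}\lambda P(I_\varepsilon<1)\Big).$$
Since $P(I_\varepsilon<1)\to0$, it follows that $P(I_\varepsilon<1/2)=o(\varepsilon)$. Thus the event $\{L=2\}$ contributes $o(\varepsilon)$ to the second line of (12). For $1<x<2$ we get, by bounded convergence,
$$\begin{aligned}\frac{p_\varepsilon(x/2)}\varepsilon&\longrightarrow\int E\big[(1-\theta I_0)^{-1};\ \theta I_0<x/2\big]\,w(d\theta)\\&=c\int\mathbf 1_{\{x>2\theta\}}\log\frac{2(1-\theta)}{2-x}\,\frac{w(d\theta)}\theta.\end{aligned}\tag{15}$$
The last equality uses $x/(2\theta)<2$ and $p_0=c$ on $(1,2)$.

**Conclusion.** Divide (13) by $\varepsilon$ and use (14) and (15), noting that $x<x/\theta<4$. The limit is $c$ times
$$\delta-\int\frac{w(d\theta)}\theta+\int\mathbf 1_{\{x>2\theta\}}\Big(\log\frac{x-\theta}\theta-\log\frac{2(1-\theta)}{2-x}\Big)\frac{w(d\theta)}{2\theta}=G(x)-\eta.\qquad∎$$

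We now choose $w$ and $\eta$. The identity
$$(x-\theta)(2-x)-2\theta(1-\theta)=(x-2\theta)(2-\theta-x)$$
shows that $g_\theta$ is continuous, and that $g_\theta>0$ on $(2\theta,4/3]$ when $\theta<2/3$. Also, $g_\theta$ is strictly concave on $[2\theta,2)$. By Lemma 9, at any finite set of points where $G\ne\eta$, the sign of $p_\varepsilon'$ is that of $G-\eta$ for all small $\varepsilon$.

**(a)** Let $w$ be the unit mass at $1/2$ and let $\eta=1/10$. Then $b=1+9\varepsilon/10$ and
$$G(x)=\log\big((2x-1)(2-x)\big).$$
We have $G(1+)=0<\eta<\log(9/8)=G(5/4)$. So $p_\varepsilon'$ is negative at one point and positive at a later point. This excludes unimodality.

**(b)** Let $w(d\theta)=d\theta/\theta$, so that the positive jumps are uniform on $(0,\log2]$. Then $G(1+)=0<G(4/3)$. Choose $\eta$ strictly between these values and conclude as in (a).

**(c)** Choose $5/4<x_1<\dots<x_{n+1}<4/3$ and put $\theta_i=x_i/2$. Start with $G_0=g_{1/2}$, which is strictly decreasing on $[x_1,2)$.

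Suppose that $G_{i-1}$ is concave and strictly decreasing on $[x_i,2)$. Since $g_{\theta_i}(x_i)=0<g_{\theta_i}(x_{i+1})$, there is $v_i>0$ such that $G_i=G_{i-1}+v_ig_{\theta_i}$ satisfies $G_i(x_{i+1})=G_i(x_i)$. The function $G_i$ is strictly concave on $[x_i,2)$. It therefore exceeds this common value on $(x_i,x_{i+1})$, and it is strictly decreasing on $[x_{i+1},2)$. So the construction continues up to $i=n$.

The function $G=G_n$ corresponds to the measure $w$ with mass $1$ at $1/2$ and mass $2\theta_iv_i$ at each $\theta_i$. It agrees with $G_i$ on $(1,x_{i+1}]$. So it takes one common value at $x_1,\dots,x_{n+1}$, and strictly larger values at the $n$ midpoints. Choose $\eta$ slightly above the common value. For small $\varepsilon$, $p_\varepsilon'$ is negative at every $x_i$ and positive at every midpoint. ∎

## 7. Proofs of the corollaries

The density of $I_\xi^\gamma$ at $x^\gamma$ is $|\gamma|^{-1}x^{1-\gamma}p(x)$, and that of $\log I_\xi$ at $\log x$ is $xp(x)$. So Theorem 1(a) gives their unimodality when it applies with $\beta=1-\gamma$ and $\beta=1$ respectively.

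**Proof of Corollary 3.** Here $\Pi_-=0$, so every $\beta\ge0$ is allowed. This gives the first assertion.

Let $\bar F(x)=P(I_\xi>x)$. For $\beta>0$,
$$e^{\beta t}\bar F(e^t)=\int_0^\infty e^{-\beta y}k(t+y)\,dy,\qquad k(t)=e^{(\beta+1)t}p(e^t).$$
The function $k$ is integrable and unimodal. Convolution with a log-concave density preserves unimodality [8], so $e^{\beta t}\bar F(e^t)$ is unimodal in $t$. For $\beta=0$ it is monotone.

Given $t_1<t_2$ with $\bar F(e^{t_2})>0$, choose $\beta\ge0$ so that this function takes equal values at $t_1$ and $t_2$. It is at least that value in between. Hence $\log\bar F(e^t)$ is concave, and $\bar F(xe^y)/\bar F(x)$ is non-increasing in $x$ for each $y>0$.

Let $d$ and $\mu$ be the drift and Lévy measure of $\xi$. The integral equation of [13] states that, on $(0,1/d)$,
$$(1-xd)\,p(x)=q\bar F(x)+\int_0^\infty\big(\bar F(x)-\bar F(xe^y)\big)\,\mu(dy).$$
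Dividing by $(1-xd)\bar F(x)$ shows that $p/\bar F$ is non-decreasing. ∎

**Proof of Corollary 4.** Let $c_-|x|^{-1-\alpha}$ be the Lévy density of $Y$ on $x<0$. The process $1-Y$, killed at $T$, is a positive self-similar Markov process. By Lamperti's representation [9], $T$ is the integral of $e^{\alpha\xi^*}$ over the lifetime of a possibly killed Lévy process $\xi^*$. Its Lévy density on $y>0$ is $c_-e^y(e^y-1)^{-1-\alpha}$; see [5].

Thus $T=I_\xi$, where $\xi=-\alpha\xi^*$ before killing. The measure $\Pi_-$ has density
$$\alpha^{-1}c_-\,e^{-y}(1-e^{-y/\alpha})^{-1-\alpha},$$
so it lies in $\mathcal M_\beta$ for every $\beta\in[0,1]$. Theorem 1(a) and the scaling identity $\sup_{t\le1}Y_t\overset d=T^{-1/\alpha}$ finish the proof. ∎

**Proof of Corollary 5.** Let $X$ have self-similarity index $1/\alpha$ and Lamperti process $\xi$. A jump $-y$ of $\xi$ takes $X$ from $1$ to $z=e^{-y}$. If $\Pi_-$ has density $\pi$, the intensity in the variable $z$ is $e^y\pi(y)$. This explains the equivalence in the statement.

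Put $I=I_{\alpha\xi}$, with density $p$. Bertoin and Yor [3] proved that
$$E_0f(X_t)=\frac1{\alpha E\xi_1}\,E\big[I^{-1}f\big((t/I)^{1/\alpha}\big)\big].$$
So $X_1$ has density proportional to $z^{-1}p(z^{-\alpha})$. Suppose that $\Pi_-\in\mathcal M_s$ for some $s\ge0$. The negative jump measure of $\alpha\xi$ is then in $\mathcal M_{s/\alpha}$, and Theorem 1(a) shows that
$$z\mapsto z^{-s}p(z^{-\alpha})\quad\text{is unimodal.}\tag{16}$$
The case $s=1$, together with scaling, proves the first assertion.

Now let $X$ be the stable process $Y$ conditioned to stay positive, and put $\hat\rho=P(Y_1<0)$. By [5], $\xi$ satisfies the assumptions above, and $\Pi_-$ has density
$$c_-\,e^{-(1+\alpha\hat\rho)y}(1-e^{-y})^{-1-\alpha}.$$
So $\Pi_-\in\mathcal M_{1+\alpha\hat\rho}\subset\mathcal M_1$. By [6], the law of the endpoint of the meander of length one is proportional to $z^{-\alpha\hat\rho}P_0(X_1\in dz)$. Its unimodality is (16) with $s=1+\alpha\hat\rho$. ∎
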